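# Sharp thresholds for the doubling map with any number of holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glendinning and Sidorov proved that the survivor set of the doubling map with one interval hole has positive Hausdorff dimension if the hole is shorter than ℓ\* = 0.175092…, and that this constant is sharp. We treat holes made of k intervals. We give a necessary and sufficient condition for positive dimension, and we prove that the critical total length L_k satisfies 1/L_k = log₂k + 2 log₂log₂k + O(1). For one interval we replace positivity by exact values. Near ℓ\*, outside transition windows of vanishing relative width, the least possible dimension is 2⁻ⁿ times the logarithm of the golden ratio or of the plastic number.

## 1. Introduction

Let Tx = 2x on 𝕋 = ℝ/ℤ. Logarithms are to base 2, and dim is Hausdorff dimension, with dim ∅ = 0. A *k-hole* is a nonempty union H of at most k open arcs, and |H| is its total length. Put

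$$J(H)=\{x: T^jx\notin H\text{ for all }j\ge0\},$$

$$D_k(\varepsilon)=\inf\{\dim J(H): |H|\le\varepsilon\},\qquad L_k=\inf\{|H|:\dim J(H)=0\},$$

where H ranges over k-holes.

### Previous results

**One interval.** Building on Labarca and Moreira [LM], Glendinning and Sidorov [GS] described the intervals H with dim J(H) > 0. They deduced the sharp sufficient condition

$$|H|<\ell_*:=\tfrac12\prod_{j\ge0}\bigl(1-2^{-2^j}\bigr)=0.175092\ldots$$

Komornik, Steiner and Zou [KSZ] simplified the description. Versions for other maps with one hole are in [Cl, Ag, GHe]. The dimension for a given interval around 1/2 is the root of a kneading equation [GHa, LSZ].

For intervals centred at 1/2, Nilsson [Ni] described the plateaus of the dimension. In that case Ermann [Er] recently bounded the dimension by constant multiples of 1/log(1/(ℓ\* − |H|)) over a finite range of lengths. I know of no earlier determination of the minimum over all positions near ℓ\*.

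**Several intervals.** Finite unions of cylinders of arbitrarily small measure can meet every orbit; see Hare and Sidorov [HS]. The best quantitative bounds I know come from combinatorics on words. Mykkeltveit's minimum unavoidable sets [My, CHP], and the forbidden-word criteria of [Mi, Pa, Ro] applied to a dyadic approximation of H, give respectively

$$\log k+\log\log k-O(1)\le 1/L_k\le (e+o(1))\log k. \tag{1}$$

### New results

**Theorem A.** Let k ≥ 1 and 0 < ε < 1, and put $A=\varepsilon^2 2^{1/\varepsilon}/k$.

(a) If A > 10, then
$$D_k(\varepsilon)\ge\frac{\log\bigl((A-4)/6\bigr)}{\log(A/\varepsilon)}>0.$$

(b) There is an absolute constant c > 0 such that, if A ≤ c, then some k-hole with |H| ≤ ε has J(H) = ∅.

So the number of intervals of total length ε needed to force dimension zero is $\varepsilon^22^{1/\varepsilon}$, up to absolute constant factors. This improves both sides of (1) and makes them meet.

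**Corollary.** As k → ∞,
$$1/L_k=\log k+2\log\log k+O(1).$$
Moreover, D_k(γ/log k) → 1 for fixed 0 < γ < 1, whereas D_k(1/log k) = 0 for all large k.

*Proof.* If 1/ε = log k + 2 log log k + r with r fixed, then A → 2^r. If ε = γ/log k, then $A=\varepsilon^2k^{1/\gamma-1}$. Apply Theorem A. ∎

The next theorem characterizes positive dimension for every k.

**Theorem B.** Let H be a k-hole. Then dim J(H) > 0 if and only if, for some N ≥ 1, the set J(H) contains more than k(2N − 1) periodic points of period at most N.

The bound is attained for k = 1. The centred hole of length ℓ\* has a zero-dimensional survivor set containing cycles of periods 1, 2, 4, … [GS]. These give 2N − 1 points whenever N is a power of 2.

Finally, we strengthen the Glendinning–Sidorov bound in its original setting. Let φ = 1.618… be the golden ratio, let ρ = 1.3247… be the real root of ρ³ = ρ + 1, and put $z_n=2^{-2^n}$.

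**Theorem C.** For every η > 0 and all sufficiently large n,

$$D_1\bigl((1-\theta)\ell_*\bigr)=\begin{cases}2^{-n}\log\varphi, & (1+\eta)z_n^3\le\theta\le(2-\eta)z_n^3,\\[2pt] 2^{-n}\log\rho, & (2+\eta)z_{n+1}^3\le\theta\le(1-\eta)z_n^3.\end{cases}$$

Consequently, as ℓ ↑ ℓ\*, the product $D_1(\ell)\log\frac1{\ell_*-\ell}$ has lower limit 3 log ρ = 1.217… and upper limit 6 log ρ = 2.434….

Since D₁ is nonincreasing, Theorem C contains the statement that every interval shorter than ℓ\* leaves positive dimension. Its proof does not use that statement.

Throughout we use Furstenberg's theorem [Fu, Proposition III.1]: the points coded by a binary subshift form a set whose dimension is the topological entropy of the subshift, in base 2.

## 2. Proof of Theorem A(a)

We count surviving periodic sequences, as in the classical lower bound for unavoidable sets. We then turn this count into entropy using a suffix automaton of Aho–Corasick type [AC].

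**Proposition 1.** Let H be a k-hole with |H| ≤ ε, and let N > n ≥ 0 be integers. If P := (1 − Nε)2^N − 2kN is positive, then

$$\dim J(H)\ge\frac1{N-n}\,\log\frac{P}{2^n+2kN}.$$

*Proof.* For a binary word w, let I_w ⊂ [0,1) be its half-open dyadic interval. Let H′ be the union of those I_w with |w| = N that meet H. There are at most ε2^N + 2k of them, and H′ is a union of at most k arcs.

Call a word w of length at most N *forbidden* if I_w ⊂ H′. Call it *mixed* if I_w meets both H′ and its complement. Let X be the subshift of sequences with no forbidden factor. Since H is open, an interval disjoint from H has closure disjoint from H. Hence X codes a subset of J(H).

Let Y be the set of two-sided N-periodic sequences with no forbidden factor. Each of the N windows of length N determines an N-periodic sequence, so

$$|Y|\ge 2^N-N(\varepsilon2^N+2k)=P>0.$$

In particular H′ is not the whole circle, and the empty word is mixed. Prefixes of mixed words are mixed. A mixed word has length less than N, and its interval contains a boundary point of H′ in its interior. So there are at most 2kN mixed words.

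Choose ω uniformly at random from Y. This is a stationary process. Let σ_t be the longest mixed suffix of …ω_{t−1}ω_t. Because mixed words are closed under prefixes, σ_{t+1} is the longest mixed suffix of σ_tω_{t+1}. Write Ent for Shannon entropy, and put

$$h=\operatorname{Ent}(\omega_1\mid\sigma_0).$$

*Step 1: dim J(H) ≥ h.* Form a labelled graph on the possible values of σ₀. For each possible value (σ, c) of (σ₀, ω₁), draw an edge labelled c from σ to the longest mixed suffix of σc. By induction, a path that starts at u and reads w ends at the longest mixed suffix of uw.

No path reads a forbidden word. Otherwise, take a shortest forbidden factor vc of its label, where c is a letter. Then v is mixed, so v is a suffix of the vertex σ from which this c is read. By the definition of the edges, σc occurs in an element of Y. Hence so does vc, a contradiction.

The law of (σ₀, ω₁) defines a stationary Markov chain on this graph with entropy h. So there are at least 2^{jh} paths of length j. A path is determined by its initial vertex and its label. Therefore X has entropy at least h.

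*Step 2: a lower bound for h.* Consider the pair Z = (ω₁…ω_n, σ_n). If |σ_n| ≤ n, the first entry determines the second. If |σ_n| > n, the second determines the first. So Z takes at most 2^n + 2kN values.

For t ≥ n, the state σ_t is a function of Z and ω_{n+1}, …, ω_t. The chain rule and stationarity give

$$\log|Y|=\operatorname{Ent}(\omega_1\ldots\omega_N)\le \operatorname{Ent}(Z)+\sum_{t=n}^{N-1}\operatorname{Ent}(\omega_{t+1}\mid\sigma_t)\le\log(2^n+2kN)+(N-n)h.$$

Together with Step 1, this proves the proposition. ∎

Now suppose A > 10, and put λ = 1/ε. Then λ ≥ 2. Take N = ⌊λ⌋ − 1, and choose n ≥ 0 with kλ/2 ≤ 2^n < kλ.

The number u = λ − N lies in [1,2), so u2^{−u} ≥ 1/2. Hence

$$P=\varepsilon u2^{\lambda-u}-2kN\ge\tfrac12\varepsilon2^\lambda-2k\lambda=\tfrac12k\lambda(A-4).$$

Also 2^n + 2kN ≤ 3kλ < P ≤ 2^N, so n < N. Finally,

$$N-n\le\lambda-\log(k\lambda)=\log(A/\varepsilon).$$

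Proposition 1 gives (a). ∎

## 3. Proof of Theorem A(b)

We catch each orbit just before it reaches a point that is minimal for the next N steps. Lexicographic minima also underlie the unavoidable sets of [CHP]. The key point here is that our hole has length about 1/(N + log N), although it has only O(2^N/N) components.

Fix N ≥ 2, and put m = ⌊log N⌋ and M = N + m. Identify 𝕋 with [0,1), and use binary expansions y = 0.y₁y₂… that do not end in 1^∞. Define

$$E=\{y: T^jy\ge y\text{ for }1\le j\le N\},\qquad B=\{(1+y)/2:y\in E\}.$$

**Step 1: an open set H containing B ∪ {0} has J(H) = ∅.**

Otherwise K = ⋂_j T^jJ(H) is a nonempty compact subset of (0,1) with TK = K. Its least element y lies in E and has a preimage in K. This preimage cannot be y/2, so it is (1 + y)/2 ∈ B. This is a contradiction.

**Step 2: B is a union of O(2^N/N) intervals.**

Fix s ≥ 1, and let q_j be the proportion of words of length j that avoid 0^s. Counting the words in which 0^s first occurs at the end gives, for j > s,

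$$q_{j-1}-q_j=2^{-s-1}q_{j-s-1}\ge2^{-s-1}q_{j-1}.$$

Hence q_j ≤ exp(−(j − s)2^{−s−1}) for all j ≥ 0.

Suppose y ∈ E and 2^{−s} ≤ y < 2^{1−s}, with s ≤ N. Then y₁…y_N begins with 0^{s−1}1 and avoids 0^s. Since s2^{−s} ≤ 1/2, the number of such words is at most

$$W_s:=2^{N-s+1}\exp(-N2^{-s-1}). \tag{2}$$

On a dyadic interval of generation N, each function T^jy − y with 1 ≤ j ≤ N is increasing. So E meets that interval in an interval, or not at all. The number of intervals needed is therefore at most 1 + Σ_s W_s = O(2^N/N).

**Step 3: |B| ≤ 1/M + O(M⁻²).**

We count the points x ∈ B with T^Mx = x. Such an x is determined by y = Tx. This y lies in E, is M-periodic, and has y_M = 1.

The number of these y that are least in their cycle is at most the number of cycles of period dividing M. This is 2^M/M + O(2^{M/2}).

For any other y, since y ∈ E, we have T^{M−j}y < y for some 1 ≤ j < m. Define s by 2^{−s} ≤ y < 2^{1−s}. Because y_M = 1,

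$$2^{-j}\le T^{M-j}y<2^{1-s}.$$

Thus s ≤ j, and the s − 1 digits after position M − j are zero. These digits lie among y_{N+1}, …, y_M. For given s and j there are therefore at most W_s·2^{m−s+1} choices of y.

Substituting s = m − i in (2) and using N ≥ 2^m, the total is at most

$$\sum_{s<m}(m-s)\,W_s\,2^{m-s+1}\le 2^{M-2m+2}\sum_{i\ge1}i\,4^i\exp(-2^{i-1})=O(2^M/M^2).$$

The fixed points of T^M are equally spaced, so an interval of length δ contains at least δ(2^M − 1) − 1 of them. Since 2^N/N = O(2^M/M²), Step 2 gives

$$|B|\,(2^M-1)\le 2^M/M+O(2^M/M^2),$$

as required.

**Conclusion.** Enlarge the intervals of B slightly to open arcs, and add a small arc around 0. For an absolute constant C ≥ 2, we obtain a hole with empty survivor set, at most C·2^M/M² components, and length at most 1/M + C/M².

As N runs through 2, 3, …, the integer M starts at 3 and increases by 1 or 2. So we can arrange that 1/ε + C ≤ M ≤ 1/ε + C + 2. The length is then at most 1/(M − C) ≤ ε. The number of components is at most C·2^{C+2}·Ak. This proves (b) with c = 2^{−C−2}/C. ∎

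## 4. Proof of Theorem B

The arcs used here are the vertices of a Markov diagram in the sense of Hofbauer [Ho].

Let C = 𝕋 ∖ H, which we may assume is nonempty. Put

$$C_m=C\cap T^{-1}C\cap\dots\cap T^{-m}C.$$

Closed arcs are allowed to be points. Lifted to ℝ, the components of C_m are the nonempty sets

$$K_0\cap2^{-1}K_1\cap\dots\cap2^{-m}K_m, \tag{3}$$

where the K_i are components of the lift of C. Each K_i has length less than 1. So a component of C_m has length less than 2^{−m}, and T^m maps it affinely and bijectively onto an arc in C.

Let 𝒰_m be the set of arcs T^iV, where 0 ≤ i ≤ m and V is a component of C_i. We claim that

$$|\mathcal U_m|\le k(2m+1). \tag{4}$$

First, |𝒰₀| ≤ k. Let m ≥ 1, and suppose a component V of C_m contains no boundary point of C. Then K₀ can be dropped from (3). So TV is a component of C_{m−1}, and T^mV ∈ 𝒰_{m−1}. As C has at most 2k boundary points, (4) follows.

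### Many periodic points imply positive dimension

For y ∈ C, let l(y) and r(y) be the distances along its component of C from y to the left and right endpoints. Let x ∈ J(H) have period p, and let x_{−i} be its i-th predecessor in its cycle.

If V_m is the component of C_m containing x_{−m}, then (3) gives

$$T^mV_m=\Bigl[x-\min_{0\le i\le m}2^il(x_{-i}),\ \ x+\min_{0\le i\le m}2^ir(x_{-i})\Bigr].$$

By periodicity, this is the same arc U(x) for all m ≥ p − 1. In particular U(x) ∈ 𝒰_{p−1}.

Let f_x be the affine contraction of U(x) with ratio 2^{−p} and fixed point x. Taking m = p shows that

$$f_x(U(x))=V_p\subset C_p,\qquad T^p\circ f_x=\mathrm{id}\ \text{ on }U(x).$$

Suppose more than k(2N − 1) surviving points have period at most N. By (4), two distinct ones satisfy U(x) = U(y). The last display shows that the attractor of {f_x, f_y} lies in J(H). The fixed points differ, so high iterates of f_x and f_y have disjoint images. The attractor therefore has positive dimension.

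### Few periodic points imply dimension zero

Suppose that, for every N, at most k(2N − 1) surviving points have period at most N. Fix M ≥ 1, and put F = 𝒰_M.

Form a graph whose vertices are the closed arcs U ⊂ C, with one edge U → T^MV for each component V of U ∩ C_M. Paths of length j from U correspond bijectively to components V of U ∩ C_{jM}, and such a path ends at T^{jM}V. The graph has three properties.

1. Its out-degrees are bounded, because C_M has finitely many components.
2. At most two edges from any vertex U end outside F. Indeed, a component of U ∩ C_M containing no endpoint of U is a component of C_M.
3. There are at most 2kjM closed paths of length j ≥ 1 at any vertex U. Indeed, they give disjoint arcs V ⊂ U ∩ C_{jM} with T^{jM}V = U. Each contains a surviving fixed point of T^{jM}.

Take a path of length j starting at a component of C. At its first visit to F, delete the closed subpath up to its last visit to that same vertex, and continue in this way. After at most |F| deletions, the remaining path visits each vertex of F at most once.

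By properties 1 and 2, there are at most 2^j j^{O(1)} possible remaining paths. By property 3, there are j^{O(1)} ways to reinsert the closed subpaths. The implied constants do not depend on j.

Hence J(H) is covered by 2^j j^{O(1)} arcs of length at most 2^{−jM}. So dim J(H) ≤ 1/M. Since M is arbitrary, dim J(H) = 0. ∎

## 5. Proof of Theorem C

### 5.1 Comparison holes

In this section sequences are indexed from 0. Write

$$[u]=\sum_{i\ge0}u_i2^{-i-1},\qquad K_{u,v}(t)=\sum_{i\ge0}(v_i-u_i)t^i.$$

Call (u, v) *admissible* if u begins with 01, v begins with 10, and no shift of u or v lies strictly between u and v lexicographically. We use the following known formula.

**Kneading formula** ([LSZ, Theorem 1.2] with both bases equal to 2; see also [GHa]). If (u, v) is admissible and t₀ is the least zero of K_{u,v} in (0,1), then the survivor set of the interval ([u],[v]) has dimension −log t₀.

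As in [GS], we renormalize by the substitution μ: 0 ↦ 01, 1 ↦ 10. It preserves admissibility. For even shifts this holds because μ preserves order. An odd shift of μu or μv begins with 001, 010, 101 or 110, whereas μu begins with 011 and μv with 100.

We also have K_{μu,μv}(t) = (1 − t)K_{u,v}(t²). Thus, for an admissible pair with least zero t₀, the interval H_n(u,v) = ([μⁿu],[μⁿv]) satisfies

$$\dim J(H_n(u,v))=-2^{-n}\log t_0. \tag{5}$$

For arbitrary sequences u and v, the same identity gives

$$[\mu^nv]-[\mu^nu]=\Delta_nK_{u,v}(z_n),\qquad \Delta_n=\tfrac12\prod_{j=0}^{n-1}(1-z_j)\ \downarrow\ \ell_*. \tag{6}$$

We need six pairs. Admissibility is checked by listing their finitely many shifts, and K by summing geometric series.

| Pair | u | v | K_{u,v}(t) | 1/t₀ |
|---|---|---|---|---|
| P | (011)^∞ | (10)^∞ | (1−t)(1−t²−t³)/((1−t²)(1−t³)) | ρ |
| P′ | 011(10)^∞ | 10(011)^∞ | (1−t²−t³)·K_P(t) | ρ |
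| G | (011)^∞ | (100)^∞ | (1−t−t²)/(1−t³) | φ |
| G′ | 011(100)^∞ | 100(011)^∞ | (1−2t³)·K_G(t) | φ |
| S | (01101)^∞ | (1001)^∞ | (1−t)(1−t²−t⁴−t⁵)/((1−t⁴)(1−t⁵)) | > ρ |
| R | 01^∞ | (1011)^∞ | (1−t−t⁴)/(1−t⁴) | > ρ |

For the last two rows, note that K is negative at t = 1/ρ = 0.7548….

Let τ = 01101001… and τ′ = 10010110… be the two fixed sequences of μ. Put a\* = [τ] and b\* = [τ′]. Then a\* + b\* = 1 and

$$K_{\tau,\tau'}(t)=\prod_{j\ge0}(1-t^{2^j}),\qquad b_*-a_*=\ell_*=\Delta_nK_{\tau,\tau'}(z_n).$$

### 5.2 Upper bounds

Up to O(t⁴), the series K_{τ,τ′}, K_{P′} and K_{G′} are respectively

$$1-t-t^2+t^3,\qquad 1-t-t^2,\qquad 1-t-t^2-t^3.$$

By (6),

$$|H_n(P')|=\ell_*\bigl(1-z_n^3+O(z_n^4)\bigr),\qquad |H_n(G')|=\ell_*\bigl(1-2z_n^3+O(z_n^4)\bigr).$$

With (5), these holes give both upper bounds in Theorem C. Note that H_n(P′) is not centred at 1/2.

### 5.3 Lower bounds

The reflection x ↦ −x commutes with T. So it suffices to consider arcs H = (a,b) with 1 ≤ a + b ≤ 2. Let α_n be the left endpoint of H_n(S).

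**Lemma 2.** Let n ≥ 1. If 1 ≤ a + b ≤ 2, b − a ≤ ℓ\* and a ≥ α_n, then dim J(H) ≥ 2⁻ⁿ log ρ.

*Proof.* **Case 1: a ≥ 3/7.** In each row below, all shifts of infinite concatenations of the two words avoid the stated arc, and that arc contains H.

| Range of a | Words | Arc avoided |
|---|---|---|
| [3/7, 7/15] | 01, 011 | (3/7, 2/3) |
| [7/15, 8/15] | 011, 0111 | (7/15, 5/7) |
| [8/15, 2/3] | 0, 1000 | (8/15, 1) |
| [2/3, 1) | 10, 100 | (2/3, 8/7) |

The first three rows use b ≤ a + ℓ\*, and the last uses b ≤ 1 + ℓ\*/2. Each pair of words is a uniquely decodable code with lengths at most 4. So dim J(H) ≥ 1/4 > ½ log ρ.

**Case 2: 5/12 ≤ a ≤ 3/7.** Here b ≤ 3/7 + ℓ\* < 0.6037 < 154/255. So H ⊂ (5/12, 154/255) = H₁(R), and (5) applies.

**Case 3: α_n ≤ a ≤ 5/12.** Put x = a − a\*, so that x < 0.0043 and b ≤ b\* + x. By (6), we have H ⊂ H_m(u,v) whenever

$$\Delta_mK_{\tau,u}(z_m)\le x\le\Delta_mK_{\tau',v}(z_m).$$

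If two sequences first differ at index i, with the second larger, then their series K(z) lies between ⅔zⁱ and (4/3)zⁱ for 0 < z ≤ 1/4.

For P, the sequences u and v exceed τ and τ′, with first differences at indices 5 and 2. For S, the same holds with indices 6 and 4. Hence, for m ≥ 1,

$$H\subset H_m(S)\quad\text{if}\quad \alpha_m-a_*\le x\le\tfrac23\Delta_mz_m^4,$$

$$H\subset H_m(P)\quad\text{if}\quad \tfrac43\Delta_mz_m^5\le x\le\tfrac23\Delta_mz_m^2.$$

These two ranges overlap. So dim J(H) ≥ 2⁻ᵐ log ρ whenever x lies in

$$I_m=\bigl[\alpha_m-a_*,\ \tfrac23\Delta_mz_m^2\bigr].$$

There is no gap between I_{m+1} and I_m, because

$$\tfrac23\Delta_{m+1}z_{m+1}^2=\tfrac23\Delta_m(1-z_m)z_m^4\ge\tfrac12\Delta_mz_m^4>\tfrac43\Delta_mz_m^6\ge\alpha_m-a_*.$$

The right endpoint of I₁ is 1/96 > 0.0043. Thus x ∈ I_m for some 1 ≤ m ≤ n, which proves the lemma. ∎

Now let b − a ≤ (1 − θ)ℓ\* and 1 ≤ a + b ≤ 2. By (6),

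$$\alpha_n-a_*=(1+o(1))\,\ell_*z_n^6=(1+o(1))\,\ell_*z_{n+1}^3. \tag{7}$$

*The value 2⁻ⁿ log ρ.* Suppose θ ≥ (2 + η)z_{n+1}³. For large n, (7) gives

$$a\ge\tfrac12-\tfrac12(b-a)\ge a_*+\tfrac12\theta\ell_*\ge\alpha_n.$$

Lemma 2 gives the required lower bound.

*The value 2⁻ⁿ log φ.* Suppose θ ≥ (1 + η)z_n³. If a ≥ α_{n−1}, then Lemma 2 gives

$$\dim J(H)\ge2^{-n}\log\rho^2>2^{-n}\log\varphi.$$

Otherwise, by (7),

$$b<\alpha_{n-1}+(1-\theta)\ell_*\le b_*-(\eta-o(1))\,\ell_*z_n^3.$$

The sequences (100)^∞ and τ′ first differ at index 5. So the right endpoint of H_n(G) is b\* − O(z_n⁵), which exceeds b for large n. The interval H_n(G) is centred at 1/2, and a ≥ 1 − b. Hence H ⊂ H_n(G), and (5) gives the required bound.

*The limits.* For z_n³/2 ≤ θ ≤ 3z_n³, monotonicity places D₁((1 − θ)ℓ\*) between 2⁻ⁿ log ρ and 2^{1−n} log ρ, while log(1/θ) = 3·2ⁿ + O(1). For 3z_{n+1}³ ≤ θ ≤ z_n³/2, it equals 2⁻ⁿ log ρ, while log(1/θ) runs from 3·2ⁿ + O(1) to 6·2ⁿ + O(1). These ranges cover all small θ, and the stated limits follow. ∎

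## 6. What remains open

The results above do not determine the bounded term in 1/L_k, or any individual L_k with k ≥ 2. They also leave open the exact value of D₁ in the transition windows θ = (1 + o(1))z_n³ and θ = (2 + o(1))z_n³.
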